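\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\title{Equitable partitions and sets of degree two\\ in the Johnson graphs $J(n,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{thm}{section}

\begin{document}
\maketitle

\begin{abstract}
For every $n\geq 6$, we determine all equitable partitions of $J(n,3)$, with any number of cells, that avoid the smallest eigenvalue. In particular, we classify the $\lambda_2$-equitable 2-partitions for all $n$. These results follow from a classification of the Boolean functions of degree at most two on $J(n,3)$, which we then extend to all Johnson graphs.
\end{abstract}

\section{Introduction}

Interest in equitable partitions of the Johnson graphs goes back to the question of Delsarte \cite{D} on perfect codes in these graphs. An equitable 2-partition of $J(n,3)$ belongs to one of three eigenvalues $\lambda_1>\lambda_2>\lambda_3=-3$. Those for $\lambda_1$ separate the triples through a point from the others (Meyerowitz \cite{Me}), and those for $\lambda_3$ consist of a 2-design and its complement (see Martin \cite{Ma}).

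The eigenvalue $\lambda_2$ has taken longer. Avgustinovich and Mogilnykh \cite{AM08,AM11} studied small $n$, found the quotient matrices for $n=8$, and constructed three families $\Pi_1,\Pi_2,\Pi_3$ for even $n$. Gavrilyuk and Goryainov \cite{GG} excluded odd $n$. Evans, Gavrilyuk, Goryainov and Vorob'ev \cite[Theorem 4.5]{EGGV} proved that the three families are the only examples when $n\geq 12$. Later, Tricot \cite{T} showed, partly by computer, that $J(10,3)$ has exactly two examples with a symmetric quotient matrix. To our knowledge, this left open the classification for $n=8$, and for the non-symmetric matrices when $n=10$.

A cell of a $\lambda_2$-equitable partition satisfies two conditions: it is a 1-design, and its indicator function has degree at most two. The second condition has been studied on its own. Filmus and Ihringer \cite{FIb} proved that for large $k$ and $n-k$, Boolean functions of degree two on $J(n,k)$ come from the hypercube. Filmus \cite{F} proved that they depend on boundedly many coordinates when $4\leq k\leq n/2$, and that this fails for $k=3$. Further examples are given in \cite{DDIM,KMW}, but we know of no previous classification for $k=3$.

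In this paper, we remove from the theorem of \cite{EGGV} the bound on $n$, the 1-design condition, and the restriction to two cells. No computer is used. After the preliminaries, Section \ref{sec:con} lists the examples, and Section \ref{sec:quad} proves that they account for all sets of degree at most two in $J(n,3)$ (Theorems \ref{thm:quad} and \ref{thm:six}). In Section \ref{sec:two} we deduce the classification of $\lambda_2$-equitable 2-partitions for all $n\geq6$ (Theorem \ref{thm:two}). For $n\geq 7$ there are exactly two beyond the three families, one for $n=8$ and one for $n=10$.

In Section \ref{sec:many} we find all equitable partitions of $J(n,3)$ whose quotient matrix does not have the eigenvalue $-3$ (Theorems \ref{thm:pure} and \ref{thm:mixed}). This is the natural limit for an explicit list, since the partitions with eigenvalue $-3$ include one for every non-trivial simple $2$-$(n,3,\lambda)$ design. Finally, Section \ref{sec:k} describes the sets of degree at most two in the remaining Johnson graphs.

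\section{Preliminaries}\label{sec:pre}

The vertices of the \emph{Johnson graph} $J(n,k)$ are the $k$-subsets of the set $[n]=\{1,\dots,n\}$ of \emph{points}, and two of them are adjacent if they share $k-1$ points. We write $ab$ for $\{a,b\}$ and $abc$ for $\{a,b,c\}$. For $n\geq 2k$, the eigenvalues are $\lambda_i=(k-i)(n-k-i)-i$, where $0\leq i\leq k$, and we denote the eigenspaces by $V_0,\dots,V_k$ (see \cite[Section 9.1]{BCN}). Unless stated otherwise, $k=3$ and $n\geq 6$, so that
$$\lambda_0=3n-9,\qquad \lambda_1=2n-9,\qquad \lambda_2=n-7,\qquad \lambda_3=-3.$$

Let $\chi_X$ be the indicator function of a set $X$ of vertices, and let $x_a$ be the indicator function of the vertices containing the point $a$. A function has \emph{degree at most $d$} if it is given by a real polynomial of degree at most $d$ in $x_1,\dots,x_n$. We call $X$ \emph{quadratic} if $\chi_X$ has degree at most two. We use two known facts.

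\begin{enumerate}[(F1)]
\item For $d\leq k\leq n/2$, the functions of degree at most $d$ form the space $V_0+\dots+V_d$, which is spanned by the products of $d$ distinct functions $x_a$ (see \cite{D}, \cite[Section 2]{DDIM}). In particular, $V_1$ is spanned by the differences $x_a-x_b$.
\item For $2\leq k\leq n-2$, the $\{0,1\}$-valued functions of degree at most one are $0$, $1$, $x_a$ and $1-x_a$ (see \cite{Me}, \cite[Theorem 1.2]{FIa}).
\end{enumerate}

A \emph{weight} is a real function $w$ on the pairs of points, and $w[T]$ is the sum of $w$ over the pairs contained in $T$. We identify a graph on $[n]$ with its $\{0,1\}$-valued weight. By (F1), a set $X$ of triples is quadratic if and only if there is a weight $w$ with $\chi_X(T)=w[T]$ for all triples $T$.

As in \cite{VMV,V,EGGV}, the \emph{partial difference} $f_{ab}$ of a function $f$ on $J(n,k)$ is defined on the $(k-1)$-subsets $Y$ of $[n]\setminus ab$ by
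$$f_{ab}(Y)=f(Y\cup\{a\})-f(Y\cup\{b\}).$$
Suppose that $k=3$ and $f(T)=w[T]$, and put $\gamma_i=w(ai)-w(bi)$. Then
\begin{equation}\label{eq:diff}
f_{ab}(ij)=\gamma_i+\gamma_j,\qquad 2\gamma_i=f_{ab}(ij)+f_{ab}(ih)-f_{ab}(jh)
\end{equation}
for distinct points $a,b,i,j,h$. So if $f$ vanishes on the triples of a set of at least five points, then $w$ is constant, and hence zero, on the pairs of that set. In particular, a quadratic set has a unique weight $w$. Its complement has weight $\frac13-w$.

For a partition $\Sigma$ of the vertices, let $L(\Sigma)$ be the space of functions that are constant on each cell. The partition is \emph{equitable} if the number $p_{ij}$ of neighbours in the $j$-th cell is the same for all vertices of the $i$-th cell. Equivalently, $L(\Sigma)$ is invariant under the adjacency matrix $A$. The eigenvalues of the \emph{quotient matrix} $(p_{ij})$ are those of $A$ on $L(\Sigma)$, and we call them the eigenvalues of $\Sigma$. Thus an equitable partition avoids the eigenvalue $-3$ if and only if all its cells are quadratic.

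Following \cite{BCGG}, an equitable partition with at least two cells is \emph{$\lambda_2$-equitable} if its only eigenvalues are $\lambda_0$ and $\lambda_2$. A non-empty proper set $X$ of triples is \emph{perfect} if $\chi_X\in V_0+V_2$. In this case $A\chi_X-\lambda_2\chi_X$ is constant. Hence a partition is $\lambda_2$-equitable if and only if all its cells are perfect.

\begin{lemma}\label{lem:rho}
Let $X$ be a non-empty proper quadratic set with weight $w$. Let $r(a)$ be the number of triples of $X$ containing $a$, and let $\rho(a)=\sum_{b\neq a}w(ab)$. Then $r(a)-r(b)=(n-3)(\rho(a)-\rho(b))$, and $X$ is perfect if and only if $\rho$ is constant. In that case, put $\mu(X)=6\rho$. Then $|X|=\frac{\mu(X)}{2n-2}\binom n3$, and the partition into $X$ and its complement has quotient matrix
$$\begin{pmatrix} n-7+\mu(X) & 2n-2-\mu(X)\\ \mu(X) & 3n-9-\mu(X)\end{pmatrix}.$$
\end{lemma}
\begin{proof}
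If $\sigma$ is the sum of all values of $w$, then $r(a)=(n-3)\rho(a)+\sigma$. By (F1), $\chi_X$ is orthogonal to $V_1$ if and only if $r$ is constant. In that case $|X|=(n-2)\sigma=n(n-2)\rho/2$, as claimed. Taking averages shows that the constant $A\chi_X-\lambda_2\chi_X$ equals $(\lambda_0-\lambda_2)|X|/\binom n3=\mu(X)$.
\end{proof}

\section{Quadratic sets and equitable partitions in $J(n,3)$}\label{sec:con}

Given a partition $[n]=U\cup W$, call a pair or triple \emph{mixed} if it meets both parts. Let $\kappa$ be the weight equal to $\frac12$ on mixed pairs and $0$ elsewhere. Then $\kappa[T]$ is $1$ for mixed triples and $0$ for the others. Let $e_{ab}$ be the graph whose only edge is $ab$.

By a \emph{Ramsey graph} we mean a graph with no triangle and no independent triple. Such a graph has at most five vertices. On five vertices it is a pentagon, and on four vertices it is a perfect matching, a path or a 4-cycle.

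The following sets are quadratic. Matchings may be empty or non-perfect.
\begin{enumerate}[(A)]
\item The set $\mathcal A(M)$ of triples containing an edge of a matching $M$. Its weight is $M$.
\item The set $\mathcal B(U,W,M)$ of mixed triples containing no edge of $M$, where $U$ and $W$ are non-empty and $M$ is a matching of mixed pairs. Its weight is $\kappa-M$.
\item Four sets depending on distinct points $a,b,c,d$:
$$\begin{array}{c|l|c|l}
 & \text{indicator function} & W & \text{weight}\\ \hline
\text{(C1)} & x_a+x_b-2x_ax_b & \{a,b\} & \kappa-e_{ab}\\
\text{(C2)} & x_a-x_ax_c+x_cx_d & \{a\} & \kappa+e_{cd}-e_{ac}\\
\text{(C3)} & x_a-x_ax_c-x_ax_d+x_cx_d & \{a\} & \kappa+e_{cd}-e_{ac}-e_{ad}\\
\text{(C4)} & x_a+x_b-x_ax_b-x_ax_c-x_bx_d+x_cx_d & \{a,b\} & \kappa+e_{cd}-e_{ac}-e_{bd}
\end{array}$$
\item The set $\mathcal D(U,W,G)$, where $G$ is the disjoint union of a Ramsey graph on $U$ and a Ramsey graph on $W$, so that $n\leq10$. It consists of the mixed triples containing an edge of $G$ and the non-mixed triples containing two edges of $G$. Its weight is $\kappa+G-\frac13$. Complementing both Ramsey graphs complements the set.
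\end{enumerate}
Examples of type (A) appear in \cite{F,DDIM}, and the complements of the sets $\mathcal B(U,W,\emptyset)$ are among the paired sets of \cite{KMW}. The polynomials in (C) are well-known Boolean functions on the hypercube (see \cite[Section 3]{DDIM}).

Now let $n=2m$ and $|U|=|W|=m$, and let $M$ be a perfect matching of mixed pairs. Let $X_1$ be the set of non-mixed triples, $X_2=\mathcal A(M)$ and $X_3=\mathcal B(U,W,M)$. By Lemma \ref{lem:rho}, these sets are perfect, with
\begin{equation}\label{eq:mu}
\mu(X_1)=m-2,\qquad \mu(X_2)=6,\qquad \mu(X_3)=3m-6.
\end{equation}
They form the 3-partition $\Pi$ of \cite{AM11}. For $i=1,2,3$, the partition $\Pi_i$ consists of $X_i$ and its complement.

Two further 2-partitions consist of a set $\mathcal D(U,W,G)$ and its complement. For $\Pi_4$ we take $n=8$, $|U|=|W|=4$ and $G$ a perfect matching. For $\Pi_5$ we take $n=10$ and $G$ the union of two pentagons. By Lemma \ref{lem:rho}, both are $\lambda_2$-equitable, with respective quotient matrices
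$$\begin{pmatrix}5&10\\4&11\end{pmatrix},\qquad \begin{pmatrix}12&9\\9&12\end{pmatrix}.$$
The existence of such partitions is not new: the matrices for $n=8$ were determined in \cite{AM11}, and Tricot \cite{T} attributes the example from two pentagons to Gavrilyuk and Goryainov.

Finally, identify $[8]$ with $\mathbb F_2^3$. Each triple spans a coset of a unique 2-dimensional subspace $H$. Grouping the triples according to $H$ gives a partition $\Phi$ of $J(8,3)$ with seven cells $F_H$. An \emph{instance} of a set or partition is its image under a permutation of the points.

\begin{lemma}\label{lem:fano}
The partition $\Phi$ is $\lambda_2$-equitable. For $n=8$, each of $\Pi_1,\dots,\Pi_4$ is obtained by merging cells of an instance of $\Phi$.
\end{lemma}
\begin{proof}
Let $U$ and $W$ be the cosets of $H$. Then $F_H=X_1$, so $F_H$ is perfect. For $p\neq0$, let $M_p$ be the matching formed by the pairs $\{y,y+p\}$. Then $\mathcal A(M_p)$ is the union of the three cells $F_K$ with $p\in K$. If $p\notin H$, then $\mathcal B(U,W,M_p)$ is the complement of $F_H\cup\mathcal A(M_p)$. If $p\in H$, then $\mathcal D(U,W,M_p)=\mathcal A(M_p)\setminus F_H$.
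\end{proof}

\section{Classification of quadratic sets}\label{sec:quad}

In this section, we show that for $n\geq7$ the list (A)--(D) is complete up to complementation. We then treat $n=6$.

\subsection{The case $n\geq7$}

We first determine the weight of a quadratic set modulo the integers. This can also be derived from Wilson's diagonal form of inclusion matrices \cite{W}, and related congruences are used for perfect sets in \cite{GG,EGGV,T}.

\begin{lemma}\label{lem:int}
Let $X$ be quadratic. After replacing $X$ by its complement if necessary, there are a partition $[n]=U\cup W$ with $|U|\geq|W|\geq0$, an integer-valued weight $z$ and a number $s\in\{0,1\}$ such that
\begin{equation}\label{eq:form}
\chi_X(T)=\kappa[T]+z[T]-s\qquad\text{for all triples }T.
\end{equation}
\end{lemma}
\begin{proof}
Let $w$ be the weight of $X$. By Equation \eqref{eq:diff}, the values of $w$ on two intersecting pairs differ by an element of $\frac12\mathbb Z$. So there is a real number $t$ such that $w'=w-t$ takes values in $\frac12\mathbb Z$. The numbers $w'[T]=\chi_X(T)-3t$ are all congruent modulo $1$. Replacing $t$ by $t+\frac12$ if necessary, we may assume that they are integers.

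The pairs on which $w'$ is not an integer form a graph with an even number of edges in every triple. Such a graph is complete bipartite or empty: one part is the neighbourhood of a fixed point. Hence $w'=\kappa+z$ with $z$ integer-valued, and \eqref{eq:form} holds with the integer $s=-3t$.

Adding $1$ to $z$ adds $3$ to $s$, so only $s$ modulo $3$ matters. For the complement of $X$, Equation \eqref{eq:form} holds with $-z-2\kappa$ and $-1-s$ in place of $z$ and $s$. This interchanges the residues $0$ and $2$.
\end{proof}

\begin{lemma}\label{lem:part}
In the notation of Lemma \ref{lem:int}, let $P\in\{U,W\}$ have at least three points. Then the restriction of $z$ to the pairs in $P$ is a graph. It is a matching if $s=0$, and a Ramsey graph if $s=1$.
\end{lemma}
\begin{proof}
Let $a,b\in P$. Then $\kappa(ai)=\kappa(bi)$ for $i\notin ab$, so by Equation \eqref{eq:diff} the integers $\gamma_i=z(ai)-z(bi)$ satisfy $|\gamma_i+\gamma_j|\leq1$ for $i\neq j$. If $\gamma_i\geq2$, then all the others are at most $-1$, and two of them have sum at most $-2$. This is impossible, and by symmetry $|\gamma_i|\leq1$ for all $i$.

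Now let $T\subseteq P$ be a triple. The three values of $z$ on the pairs in $T$ differ by at most $1$, and their sum is $s$ or $s+1$, so lies in $\{0,1,2\}$. Hence each is $0$ or $1$. Every triple in $P$ therefore contains $s$ or $s+1$ edges.
\end{proof}

\begin{thm}\label{thm:quad}
Let $n\geq7$. A set of vertices of $J(n,3)$ is quadratic if and only if it or its complement is of type {\rm(A)}, {\rm(B)}, {\rm(C)} or {\rm(D)}.
\end{thm}
\begin{proof}
Let $X$ be quadratic, and take $U,W,z,s$ from Lemma \ref{lem:int}. Then $|U|\geq4$. Let $G$ be the graph on $U$ given by Lemma \ref{lem:part}. If $W=\emptyset$, then $G$ is too large to be a Ramsey graph, so $s=0$ and $X=\mathcal A(G)$.

Suppose that $W\neq\emptyset$. For distinct $u,u'\in U$ and distinct $v,v'\in W$, Equation \eqref{eq:form} gives
\begin{align}
z(uu')+z(uv)+z(u'v)&\in\{s-1,s\},\label{eq:uuv}\\
z(vv')+z(uv)+z(uv')&\in\{s-1,s\}.\label{eq:uvv}
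\end{align}

\medskip\noindent\emph{Case $s=1$.} Fix $v\in W$ and put $t_u=z(uv)$. By \eqref{eq:uuv}, $t_u+t_{u'}$ lies in $\{-1,0\}$ if $uu'$ is an edge of $G$, and in $\{0,1\}$ otherwise. Any four points of $U$ induce a perfect matching, a path or a 4-cycle. In each case they can be labelled $1,2,3,4$ so that $12,34$ are edges and $13,24$ are non-edges. Then
$$t_1+t_2\leq0,\qquad t_3+t_4\leq0,\qquad t_1+t_3\geq0,\qquad t_2+t_4\geq0.$$
Comparing sums shows that all four are equalities, so $t_1=-t_2=-t_3=t_4$. As $|t_1+t_4|\leq1$, these integers are all zero.

Thus $z$ vanishes on mixed pairs, and \eqref{eq:uvv} shows that $z$ is a graph on $W$. This is a Ramsey graph, by Lemma \ref{lem:part} if $|W|\geq3$ and trivially otherwise. So $X$ is of type (D).

\medskip\noindent\emph{Case $s=0$.} Now $G$ is a matching. Fix $v\in W$ and put $t_u=-z(uv)$. By \eqref{eq:uuv}, $t_u+t_{u'}$ lies in $\{1,2\}$ if $uu'$ is an edge, and in $\{0,1\}$ otherwise. If some $t_u$ is negative, then all the others are positive. Among three other points there is a non-edge, and its sum is at least $2$, which is impossible. So all $t_u$ are non-negative. Since each point has a non-neighbour, they all lie in $\{0,1\}$.

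Let $S_v=\{u\in U: z(uv)=-1\}$. The conditions above say that $S_v$ contains no non-edge and meets every edge. So one of the following holds:
\begin{enumerate}[(i)]
\item $G$ is empty, and $|S_v|\leq1$ for all $v\in W$;
\item $G$ has a single edge $cd$, and $\emptyset\neq S_v\subseteq\{c,d\}$ for all $v\in W$.
\end{enumerate}

Let $v,v'\in W$ be distinct. Applying \eqref{eq:uvv} to a point $u\notin S_v\cup S_{v'}$ gives $z(vv')\in\{-1,0\}$. Applying it to a point $u\in S_v$ then gives $z(vv')=0$ and $u\notin S_{v'}$. Hence the sets $S_v$ are pairwise disjoint, and $z(vv')=-1$ is possible only if $S_v=S_{v'}=\emptyset$.

If $z(vv')=-1$ for some pair, then we are in case (i), and $W=\{v,v'\}$ by Lemma \ref{lem:part}. This gives (C1). Otherwise $z$ vanishes on $W$. In case (i), the pairs $uv$ with $u\in S_v$ form a matching $M$, and $X=\mathcal B(U,W,M)$. In case (ii), disjointness gives $|W|\leq2$. We obtain (C2) or (C3) if $|W|=1$, and (C4) if $|W|=2$.

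The converse was shown in Section \ref{sec:con}.
\end{proof}

\subsection{The case $n=6$}

The next two lemmas are stated in greater generality for use in Section \ref{sec:k}. The first is a version of \cite[Theorem 1]{V} that does not assume mean zero.

\begin{lemma}\label{lem:lin}
Let $3\leq r\leq N-3$, and suppose that $g=\beta+\sum_i\gamma_ix_i$ takes values in $\{0,\pm1\}$ on $J(N,r)$. Then there is a real number $\tau$ such that the numbers $\delta_i=\gamma_i-\tau$ are integers with $\sum_i|\delta_i|\leq2$. Moreover, $g$ is given by the polynomial $(\beta+r\tau)+\sum_i\delta_ix_i$, which takes values in $\{0,\pm1\}$ on the whole of $\{0,1\}^N$.
\end{lemma}
\begin{proof}
Each $\gamma_i-\gamma_j$ is a difference of two values of $g$, so is an integer. Assume that $\gamma_1\geq\dots\geq\gamma_N$. Take an $r$-set that contains the first three points and avoids the last three, and exchange the former for the latter. This gives
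$$(\gamma_1-\gamma_N)+(\gamma_2-\gamma_{N-1})+(\gamma_3-\gamma_{N-2})\leq2.$$
The three terms are non-negative non-increasing integers, so the last is zero, and we can take $\tau=\gamma_3$. At most two $\delta_i$ are non-zero, and every $0$-$1$ pattern on two coordinates occurs in $J(N,r)$.
\end{proof}

For a function $f$ on $J(2k,k)$, put $f^*(T)=f([2k]\setminus T)$. A set $Z$ is \emph{antipodal} if $\chi_Z^*=\chi_Z$. Call a set \emph{elementary} if its indicator function is one of
$$0,\quad x_a,\quad 1-x_a,\quad x_ax_b,\quad x_a(1-x_b),\quad (1-x_a)(1-x_b).$$

\begin{lemma}\label{lem:anti}
Let $k\geq3$. A set $X$ of vertices of $J(2k,k)$ is quadratic if and only if it is the disjoint union of an elementary set and an antipodal quadratic set.
\end{lemma}
\begin{proof}
Let $f=\chi_X$ have degree at most two. The substitution $x_i\mapsto1-x_i$ preserves the quadratic terms, so $g=f-f^*$ has degree at most one. By Lemma \ref{lem:lin}, $g=d+\sum_i\delta_ix_i$ with $d$ and the $\delta_i$ integers and $\sum_i|\delta_i|\leq2$. As $g^*=-g$, we have $2d+\sum_i\delta_i=0$. Hence $g$ is one of
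$$0,\quad x_a-x_b,\quad \pm(x_a+x_b-1),\quad \pm(2x_a-1).$$
In each case the set $Y\subseteq X$ on which $g=1$ is elementary. The set $X\setminus Y$ is quadratic, and it is antipodal because its indicator function is $ff^*$. The converse is clear.
\end{proof}

\begin{thm}\label{thm:six}
A set of vertices of $J(6,3)$ is quadratic if and only if it is the disjoint union of an elementary set and an antipodal set.
\end{thm}
\begin{proof}
The set consisting of $abc$ and its complement has indicator function $x_ax_bx_c+(1-x_a)(1-x_b)(1-x_c)$, in which the cubic terms cancel. So every antipodal set is quadratic, and Lemma \ref{lem:anti} applies.
\end{proof}

\section{Classification of $\lambda_2$-equitable 2-partitions}\label{sec:two}

It remains to pick out the quadratic sets for which $\rho$ is constant.

\begin{thm}\label{thm:two}
The $\lambda_2$-equitable 2-partitions of $J(n,3)$ are exactly the following:
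$$\begin{array}{l|l}
n=6 & \text{all partitions into two antipodal sets}\\
n=8 & \text{the instances of }\Pi_1,\Pi_2,\Pi_3,\Pi_4\\
n=10 & \text{the instances of }\Pi_1,\Pi_2,\Pi_3,\Pi_5\\
n\geq12\text{ even} & \text{the instances of }\Pi_1,\Pi_2,\Pi_3\\
n\geq7\text{ odd} & \text{none}
\end{array}$$
For each $n\geq8$, the partitions listed are pairwise inequivalent under permutations of the points.
\end{thm}
\begin{proof}
Let $X$ be a perfect set. If $n=6$, then every point lies in $|X|/2$ triples of $X$, and so in the complements of $|X|/2$ of them. Thus $\chi_X-\chi_X^*$ is orthogonal to every $x_a$. As it has degree at most one, it is zero. Conversely, an antipodal set $X$ is quadratic and has $r(a)=|X|/2$ for all $a$.

Now let $n\geq7$. By Theorem \ref{thm:quad}, we may assume that $X$ is of one of the types (A)--(D). By Lemma \ref{lem:rho}, $\rho$ is constant.
\begin{enumerate}[(A)]
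\item Here $\rho(a)$ is the degree of $a$ in $M$. As $X$ is non-empty, $M$ is perfect, and we obtain $\Pi_2$.
\item Here $\rho(u)=|W|/2-\deg_M(u)$ for $u\in U$, and $\rho(v)=|U|/2-\deg_M(v)$ for $v\in W$. So $M$ is empty or perfect, and in both cases $|U|=|W|$. We obtain $\Pi_1$ or $\Pi_3$.
\item Let $u\notin\{a,b,c,d\}$. The weights in Section \ref{sec:con} give $\rho(a)-\rho(u)=(n-4)/2$ for (C2), and $\rho(a)-\rho(u)=(n-6)/2$ for the other three sets. So none of them is perfect.
\item Here the two Ramsey graphs are regular, and their degrees satisfy $d_U+|W|/2=d_W+|U|/2$. Assume that $|U|\geq|W|$. The sizes have equal parity, so $(|U|,|W|)$ is $(4,4)$, $(5,3)$ or $(5,5)$. No Ramsey graph on three vertices is regular. For $(5,5)$ we obtain $\Pi_5$. For $(4,4)$ we have $d_U=d_W\in\{1,2\}$, and the two choices give the two cells of $\Pi_4$.
\end{enumerate}

The weights of $X_1,X_2,X_3$ have the value sets $\{\frac13,-\frac16\}$, $\{0,1\}$ and $\{0,\pm\frac12\}$. For the cells of $\Pi_4$ and $\Pi_5$ the value set is $\{-\frac13,\frac16,\frac23\}$. These four sets are distinct, even up to the map $t\mapsto\frac13-t$. Since weights are unique, the partitions are inequivalent.
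\end{proof}

\section{Equitable partitions with any number of cells}\label{sec:many}

We now find all equitable partitions of $J(n,3)$ with at least two cells that avoid the eigenvalue $-3$. There are two cases, according to whether $\lambda_1$ is an eigenvalue.

\subsection{Partitions without the eigenvalue $\lambda_1$}

\begin{thm}\label{thm:pure}
A partition $\Sigma$ of the vertices of $J(n,3)$ with at least three cells is $\lambda_2$-equitable if and only if one of the following holds:
\begin{enumerate}
\item $n=6$, and all cells are antipodal;
\item $n=8$, and all cells are unions of cells of one instance of $\Phi$;
\item $n\geq10$ is even, and $\Sigma$ is an instance of $\Pi$.
\end{enumerate}
\end{thm}
\begin{proof}
In each case the cells are perfect. Conversely, suppose that all cells of $\Sigma$ are perfect. Theorem \ref{thm:two} settles $n=6$ and odd $n$.

Let $n=8$. By Theorem \ref{thm:two} and Lemma \ref{lem:fano}, each cell is a disjoint union of instances of $X_1$. So $\Sigma$ is refined by a partition into seven such instances. The corresponding fourteen 4-sets contain each triple exactly once, and so form a Steiner quadruple system of order 8. This system is well known to be unique, namely the set of affine planes of $\mathbb F_2^3$. Hence the refinement is an instance of $\Phi$.

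Let $n=2m\geq10$. Any two instances of $X_1$ meet, since a part of size $m\geq5$ has three points in a single part of the other bipartition. Any two instances of $X_2$ meet in a triple containing a given point and its partners in the two matchings. So at most one cell contains an instance of $X_1$, and at most one contains an instance of $X_2$.

By Theorem \ref{thm:two}, any other cell is an instance of $X_3$ or a cell of an instance of $\Pi_5$, and so has $\mu=3m-6$. The values of $\mu$ on all the cells are positive and sum to $4m-2\leq2(3m-6)$. Hence there is at most one such cell.

It follows that there are exactly three cells, one of each kind. The three numbers in \eqref{eq:mu} sum to $4m-2$, so the first two cells are equal to instances of $X_1$ and $X_2$. As they are disjoint, every edge of the matching is mixed. Thus $\Sigma$ is an instance of $\Pi$.
\end{proof}

\subsection{Partitions with the eigenvalue $\lambda_1$}

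\begin{thm}\label{thm:mixed}
The equitable partitions of $J(n,3)$ that have the eigenvalue $\lambda_1$ but not $-3$ are the following, where $a$ and $b$ are distinct points:
\begin{enumerate}
\item the partitions by the value of $x_a$, of $x_a+x_b$, or of the pair $(x_a,x_b)$;
\item for $n=6$, the partitions obtained from the partition by the value of $g$, where $g=x_a+x_b-1$ or $g=x_a-x_b$, by dividing the set $\{g=0\}$ into one or more antipodal sets.
\end{enumerate}
\end{thm}
\begin{proof}
The partitions in 1 are orbit partitions of permutation groups, and their cells are quadratic. For those in 2, the space $L(\Sigma)$ is spanned by $g\in V_1$, the constants, and functions in $V_0+V_2$. So all the partitions listed have the required properties.

Conversely, let $\Sigma$ have these properties, and put $L=L(\Sigma)$ and $L_1=L\cap(V_0+V_1)$. Then $L$ is closed under pointwise products, all its elements have degree at most two, and $L_1$ contains a non-constant function.

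\medskip\noindent\emph{Step 1: $L_1\subseteq\langle1,x_a,x_b\rangle$ for some distinct points $a,b$.} Choose $h=\sum_i\alpha_ix_i\in L_1$ so that $\alpha_i=\alpha_j$ only if the $i$-th and $j$-th coefficients agree for every element of $L_1$. Take three disjoint pairs $ii'$, $jj'$, $ll'$, and apply the three corresponding partial differences to $h^3$. The result is
$$6(\alpha_i-\alpha_{i'})(\alpha_j-\alpha_{j'})(\alpha_l-\alpha_{l'}),$$
and it is zero because $h^3\in L$ has degree at most two. Order the points so that $\alpha_1\leq\dots\leq\alpha_n$, and use the pairs $\{i,n-3+i\}$ for $i=1,2,3$. It follows that $n-2$ of the coefficients are equal, which proves Step 1.

Put $R=[n]\setminus ab$. The matrix with entries $|S\cap T|$, indexed by triples, is a polynomial in $A$ because the graph is distance-regular. Applying it to the indicator function of a cell $C$ gives
\begin{equation}\label{eq:r}
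\sum_i r(i)x_i\in L_1,
\end{equation}
where $r(i)$ counts the triples of $C$ containing $i$. So $r$, and hence $\rho$, is constant on $R$ for every cell.

\medskip\noindent\emph{Step 2: if $x_a$ is constant on a cell $C$, then $\chi_C$ is a function of $(x_a,x_b)$.} Let $w$ be the weight of $C$, and let $i,j\neq a$. If $x_a=1$ on $C$, then $\chi_C$ vanishes on the triples avoiding $a$, so $w(ij)=0$ and $\rho(i)=w(ai)$. If $x_a=0$ on $C$, then $w(ij)=-w(ai)-w(aj)$, and so $\rho(i)=-(n-4)w(ai)-\rho(a)$. In both cases $w(ai)$ is constant for $i\in R$, and $w$ is invariant under all permutations of $R$. This proves Step 2.

\medskip
Suppose first that $L$ contains $x_a$ or $x_b$, say $x_a$. By Step 2, either $\Sigma$ is the partition by $x_a$, or some cell has indicator function $x_ax_b$ or $(1-x_a)x_b$. For such a cell, $r(b)$ differs from the value of $r$ on $R$, so $x_b\in L$ by \eqref{eq:r}. Then $\Sigma$ is the partition by $(x_a,x_b)$.

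Otherwise, $L_1$ is spanned by $1$ and some $\alpha x_a+\beta x_b$ with $\alpha\beta\neq0$. If $\alpha\neq\pm\beta$, then this function takes four distinct values and determines $x_a$, which gives $x_a\in L$. Hence $L_1=\langle1,g\rangle$, where $g=x_a+x_b-1$ or $g=x_a-x_b$. By Step 2, the sets $\{g=1\}$ and $\{g=-1\}$ are cells. Let $C$ be any other cell, so that $g=0$ on $C$.

If $n=6$, then the map $f\mapsto f^*$ is given by the distance-3 matrix, so it preserves $L$. Thus $\chi_C-\chi_C^*\in L_1$. This function vanishes where $g=\pm1$, so it is zero, and $C$ is antipodal.

Let $n\geq7$. For the set with indicator function $x_a(1-x_b)$ we have $r(a)=\binom{n-2}2$, $r(b)=0$, and $r=n-3$ on $R$. If $g=x_a-x_b$, then \eqref{eq:r} gives $\binom{n-2}2=2(n-3)$, which forces $n=6$. So $g=x_a+x_b-1$, and $r(a)=r(b)$ for the cell $C$.

Let $w$ be the weight of $C$. Since $|R|\geq5$ and no triple of $C$ lies in $R$, the weight $w$ vanishes on the pairs in $R$. Since $abi\notin C$, we have $w(ai)+w(bi)=-w(ab)$ for $i\in R$. Therefore, for $i,j\in R$,
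$$\chi_C(aij)=w(ai)+w(aj),\qquad \chi_C(aij)+\chi_C(bij)=-2w(ab).$$
If $C\neq\{g=0\}$, then the last constant is $1$. As $r(a)=r(b)$, the graph $\{ij:aij\in C\}$ contains exactly half of the pairs in $R$. By (F2), it is a star or the complement of a star. So again $\binom{n-2}2=2(n-3)$, a contradiction. Hence $\Sigma$ is the partition by $x_a+x_b$.
\end{proof}

\section{Quadratic sets in the other Johnson graphs}\label{sec:k}

Since $J(n,k)\cong J(n,n-k)$, and every set is quadratic when $k\leq2$, only the range $4\leq k\leq n/2$ remains. Here Vorob'ev \cite{V} used partial differences to classify the $\lambda_2$-equitable 2-partitions when $n>2k$ or $k\geq7$. We describe all quadratic sets, starting with $J(8,4)$, which reduces to Theorem \ref{thm:quad}.

\begin{thm}\label{thm:84}
A set of vertices of $J(8,4)$ is quadratic if and only if it is the disjoint union of an elementary set and an antipodal set $Z$ such that $Z'=\{T\setminus\{8\}:8\in T\in Z\}$ is quadratic in $J(7,3)$.
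\end{thm}
\begin{proof}
By Lemma \ref{lem:anti}, it suffices to show that an antipodal set $Z$ is quadratic if and only if $Z'$ is. One direction follows by putting $x_8=1$. Conversely, if $Z'$ has weight $w$, then the function
$$\sum_{ab\subseteq[7]}w(ab)\bigl(x_ax_bx_8+(1-x_a)(1-x_b)(1-x_8)\bigr)$$
has degree at most two. It is invariant under $f\mapsto f^*$ and agrees with $\chi_Z$ where $x_8=1$, so it equals $\chi_Z$.
\end{proof}

For example, a set $Z'$ of type (D) with $|U|=5$ gives the function of five coordinates found in \cite[Section 3]{DDIM}. That example shows that the condition $n\geq9$ below is necessary.

\begin{thm}\label{thm:k}
Let $4\leq k\leq n/2$ and $n\geq9$. A set $X$ of vertices of $J(n,k)$ is quadratic if and only if $\chi_X=h(x_a,x_b,x_c,x_d)$ for four distinct points and a function $h\colon\{0,1\}^4\to\{0,1\}$ of degree at most two.
\end{thm}
\begin{proof}
Let $X$ be quadratic, and write $f=\chi_X$ as $f(T)=\text{const}+\sum_{a\in T}l_a+q[T]$ for a weight $q$. It is enough to express $f$ as a polynomial of degree at most two in at most four variables. Indeed, all patterns on four coordinates occur in $J(n,k)$, so such a polynomial is Boolean on $\{0,1\}^4$.

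\medskip\noindent\emph{Step 1: a normal form.} Lemma \ref{lem:lin}, applied to $f_{ab}$, gives
$$q(ai)-q(bi)=\tau_{ab}+\delta_{ab}(i)\qquad(i\notin ab),$$
where $\delta_{ab}$ is integer-valued, $\sum_i|\delta_{ab}(i)|\leq2$, and we may take $\tau_{ba}=-\tau_{ab}$. For distinct $a,b,c$, the number $e=-(\tau_{ab}+\tau_{bc}+\tau_{ca})$ satisfies
$$e=\delta_{ab}(c)+\delta_{bc}(a)+\delta_{ca}(b),\qquad e=\delta_{ab}(i)+\delta_{bc}(i)+\delta_{ca}(i)\quad(i\notin abc).$$
So $e$ is an integer with $(n-2)|e|\leq6$, and therefore $e=0$. Hence $\tau_{ab}=\alpha_a-\alpha_b$ for some numbers $\alpha_a$.

Replace $q(ab)$ by $q(ab)-\alpha_a-\alpha_b$, and $l_a$ by $l_a+(k-1)\alpha_a$. This does not change $f$, and now $q(ai)-q(bi)=\delta_{ab}(i)$. By Lemma \ref{lem:lin}, the polynomial $l_a-l_b+\sum_i\delta_{ab}(i)x_i$ takes values in $\{0,\pm1\}$ on all $0$-$1$ vectors. In particular, $l_a-l_b\in\{0,\pm1\}$. Adding constants to $l$ and $q$, we obtain a partition $[n]=U\cup W$ and an integer-valued $q$ such that
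$$f(T)=\text{const}+|T\cap W|+q[T]$$
and the following hold.
\begin{enumerate}[(P1)]
\item If $a$ and $b$ lie in the same part, then $\delta_{ab}$ takes values in $\{0,\pm1\}$, and takes each of $1$ and $-1$ at most once.
\item If $u\in U$ and $v\in W$, then $q(vi)\leq q(ui)$ for all $i\notin uv$, and $\sum_{i\notin uv}(q(ui)-q(vi))\leq2$.
\end{enumerate}
Complementing $X$ negates $q$ and interchanges the parts. So we may assume that $|U|\geq|W|$, and then $|U|\geq5$.

\medskip\noindent\emph{Step 2: the weight $q$ on $U$.} By (P1), the values of $q$ on intersecting pairs in $U$ differ by at most $1$. If $q(ab)\geq q(cd)+2$ for disjoint pairs in $U$, then $\delta_{ac}(b)=\delta_{ac}(d)=1$, contrary to (P1). So, after adding a constant, the restriction of $q$ to $U$ is a graph $G$ that is not complete. By (P1), if $i$ and $j$ have a common neighbour, then every point of $U\setminus ij$ is adjacent to $i$ or $j$. The complement of $G$ has the same property.

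Suppose that $G$ has an independent triple $I$. Then no point has two neighbours in $I$. If some $i$ and $j$ had a common neighbour, then each point of $I\setminus ij$ would have a neighbour in $ij\setminus I$. This would give $|I\setminus ij|\leq|ij\setminus I|$, which is false. So $G$ is a matching. Applying this also to the complement, we see that $G$ is a matching, the complement of a non-empty matching, or a pentagon.

If $W=\emptyset$, then after complementing $X$ if necessary, $G$ is a matching. It has an independent $k$-set, since $k\leq n/2$. So no $k$-set contains two edges, and as $k\geq4$, there is at most one edge. This finishes the case $W=\emptyset$.

From now on let $W\neq\emptyset$ and $v\in W$. Suppose that the complement of $G$ is a matching with an edge $cd$. Then $q(vc)\leq q(dc)=0$ by (P2). For $i\in U\setminus cd$ we have $\delta_{ic}(d)=1$, so $q(vi)\leq q(vc)\leq0$ by (P1). But $q(di)=1$ for all these $|U|-2\geq3$ points, which contradicts (P2) for $d$ and $v$.

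If $G$ is a pentagon, then (P2) gives $q(vi)\leq0$ for $i\in U$. The two neighbours of $u\in U$ already contribute $2$ to the sum in (P2), so $q$ vanishes on all pairs meeting $W$. Here $n\in\{9,10\}$ and $|W|=n-5\geq k$. Replacing two points of a $k$-subset of $W$ by a non-edge of $G$ decreases $f$ by $2$, a contradiction. Hence $G$ is a matching.

\medskip\noindent\emph{Step 3: the pairs meeting $W$.} By (P2), we have $q(vi)\leq0$ for $i\in U$, and the set $S_v=\{i\in U:q(vi)<0\}$ satisfies $|S_v\setminus\{u\}|\leq2$ for every $u\in U$. Hence $|S_v|\leq2$. If $i\in S_v\cap S_{v'}$ with $v\neq v'$, take $j\in U\setminus(S_v\cup S_{v'})$. Then $\delta_{ji}$ is positive at both $v$ and $v'$, contrary to (P1). So the sets $S_v$ are pairwise disjoint. By (P2) again, $q(vv')\leq0$ for $v,v'\in W$, and equality implies $S_v=S_{v'}=\emptyset$.

Let $B$ and $B'$ be disjoint pairs, and for $y\notin B\cup B'$ put $\varepsilon(y)=\sum_{b\in B}q(by)-\sum_{b\in B'}q(by)$. For each $(k-2)$-set $Y$ avoiding $B\cup B'$,
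\begin{equation}\label{eq:swap}
1\geq f(Y\cup B)-f(Y\cup B')=|B\cap W|-|B'\cap W|+q(B)-q(B')+\sum_{y\in Y}\varepsilon(y).
\end{equation}
If $\varepsilon$ has at most $n-k-2$ negative values, then $Y$ can be chosen to avoid them, and to contain any one prescribed point where $\varepsilon\geq0$. Note that $n-k-2\geq3$.

\emph{Suppose that $G$ has an edge $cd$.} For $i\in U\setminus cd$ we have $\delta_{ci}(d)=\delta_{di}(c)=1$, so (P1) gives $q(cv)\leq q(iv)$ and $q(dv)\leq q(iv)$. As $|S_v|\leq2$, this forces $S_v\subseteq\{c,d\}$. If $S_v=\emptyset$, take $B=vc$ and a non-edge $B'=ij$ in $U\setminus cd$. Then $\varepsilon=\delta_{vi}+\delta_{cj}$ has at most three negative values, and $\varepsilon(d)=1$. For a suitable $Y$ containing $d$, the right side of \eqref{eq:swap} is at least $2$, a contradiction.

So each $S_v$ is a non-empty subset of every edge of $G$. Hence $cd$ is the only edge and $|W|\leq2$. Then $f$ is a polynomial of degree at most two in the variables indexed by $W\cup\{c,d\}$.

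\emph{Suppose that $G$ is empty.} If $q(vv')=0$ for some $v,v'\in W$, take $B=vv'$ and any pair $B'\subseteq U$. Then $\varepsilon$ vanishes on $U\setminus B'$, so it has at most $|W|-2\leq n-k-2$ negative values. Again \eqref{eq:swap} gives a contradiction. So $q\leq-1$ on all pairs in $W$.

Apply (P2) to $v\in W$ and $u\in U\setminus S_v$. Each point of $S_v$ contributes at least $1$ to the sum, and so does each $v'\in W\setminus\{v\}$ with $u\notin S_{v'}$. By disjointness, $|S_v|+|W|-2\leq2$. Hence $\sum_v|S_v|\leq|W|(4-|W|)\leq4<|U|$, and we can choose $u$ outside all the sets $S_v$. The same count now gives $|S_v|\leq3-|W|$. So $W\cup\bigcup_vS_v$ has at most $|W|(4-|W|)\leq4$ points, and $f$ is a polynomial of degree at most two in the corresponding variables.

The converse is immediate.
\end{proof}

\end{document}
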